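\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\rp}{{\cal RP}}
\newcommand{\Lip}{\mbox{\rm BLip}^+}
\newcommand{\Ub}{{\bf U_b}(rG)}
\newcommand{\Meas}{{\bf M}(rG)}
\newcommand{\UMeas}{{\bf M_u}(rG)}
\newcommand{\clorb}[1]{\overline{\mbox{\rm orb}(#1)}}
\newcommand{\qed}{\hfill $\Box$\vspace{3mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of Pachl's theorem on ambitable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pachl proved that a locally $\aleph_n$-bounded topological group,
$n=0,1,2,\ldots$, is ambitable unless it is precompact.
We give a self-contained proof of about one page.
Its lemmas also yield the same dichotomy for all non-archimedean groups.
\end{abstract}


\section{Overview}

The dual space LUC$(G)^\ast$ and the compactification $G^{\rm LUC}$ of a
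topological group $G$ are right topological semigroups.
Their topological centres were identified by Lau~\cite{Lau} and by Lau and
Pym~\cite{LauPym} for locally compact groups.
Ferri and Neufang~\cite{FerriNeufang} treated $\aleph_0$-bounded groups,
by adapting the factorization method of Neufang~\cite{Neufang}.
Pachl~\cite{Pachl2009} isolated the property behind these results,
ambitability, and unified them by proving that every locally
$\aleph_n$-bounded group is precompact or ambitable.
He asked whether this holds for all topological groups.
Partial answers to that open question appear in
\cite[Th.~3.35]{Pachl2013} and~\cite{Pachl2026}.

This paper gives a shorter proof of Pachl's theorem, in its full generality
(Theorem~\ref{th:main}).
The original proof rests on ten auxiliary statements
\cite[3.1--3.5 and 4.1--4.5]{Pachl2009}.
It measures a pseudometric by three cardinal functions, one of them defined
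by two-sided coverings, and compares them by means of a partition lemma.
It then characterizes $\kappa$-bounded groups and reaches the theorem through
a result on successor cardinals and a distinction of cases.
The proof below replaces this apparatus by a single cardinal~$\kappa$,
chosen at the outset, and has three steps.
\begin{itemize}
\item
The least size of a $\frac1k$-net takes only finitely many values as $k$
grows. Its last value is $\kappa$ (Lemma~\ref{lem:scale}).
\item
After rescaling, any finite set can be translated to distance at least $1$
from any set of fewer than $\kappa$ points (Lemma~\ref{lem:move}).
\item
There are only $\kappa$ finite tables of rational values on a dense set,
so each can be written on a translate of its own (Lemma~\ref{lem:orbit}).
\end{itemize}

The second and third steps use known ideas.
Lemma~\ref{lem:move} is a form of P.~M.~Neumann's separation
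lemma~\cite{PMNeumann}, and its induction is that of Birch, Burns, Macdonald
and Neumann~\cite{BBMN}.
Conant and Hanson~\cite[Lemma~3.1]{ConantHanson} gave a metric version for two
finite sets.
A related induction, due to B.~H.~Neumann~\cite{BHNeumann} and to Bouziad and
Troallic~\cite{BouziadTroallic}, proves the partition lemma from which Pachl
obtains his separated translates.
The use of such translates in the third step follows
\cite[4.1--4.3]{Pachl2009}, and the formula that joins the pieces is
McShane's~\cite{McShane}.
None of these results is assumed here.

The proof of the theorem is complete at the end of
section~\ref{sec:sufficient}.
Section~\ref{sec:nonarch} applies two of the lemmas to non-archimedean groups,
where the result appears to be new, and section~\ref{sec:centres} records the
consequence for topological centres.


\section{Basic definitions}

We keep the terminology of~\cite{Pachl2009}.
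Let $G$ be a Hausdorff topological group with identity~$e$.
Write $\rp(G)$ for the set of continuous right-invariant pseudometrics on $G$,
and $\Ub$ for the space of bounded real functions that are uniformly continuous
in the uniformity they generate.
The set $\rp(G)$ is closed under sums and positive multiples.
Every neighbourhood of $e$ contains the ball $\{x \mid \Delta(x,e)<1\}$ for some
$\Delta\in\rp(G)$; see \cite[Th.~8.2]{HewittRoss}.

For $A,B\subseteq G$ put $\Delta(A,B)=\inf\{\Delta(a,b)\mid a\in A,\ b\in B\}$,
with $\inf\emptyset=\infty$.
A set $P\subseteq G$ is an {\em $r$-net\/} for $\Delta$ if $\Delta(y,P)<r$ for
all $y\in G$.
The group is {\em precompact\/} if every $\Delta\in\rp(G)$ has a finite $1$-net.
It is {\em locally $\aleph_n$-bounded\/} if $e$ has a neighbourhood $U$ that
contains, for each $\Delta\in\rp(G)$, a subset of cardinality at most $\aleph_n$
that is $\Delta$-dense in $U$.

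Let $\Lip(\Delta)$ be the set of functions $G\to[0,1]$ that are $1$-Lipschitz
for $\Delta$.
For a function $f$ on $G$, let $\clorb{f}$ be the pointwise closure of the set
of its right translates $z\mapsto f(zx)$, $x\in G$.
When $\Delta\in\rp(G)$, the set $\Lip(\Delta)$ lies in $\Ub$ and is closed under
right translations and pointwise limits.
The group is {\em ambitable\/} if for every $\Delta\in\rp(G)$ some $f\in\Ub$
satisfies $\Lip(\Delta)\subseteq\clorb{f}$.

A precompact group is never ambitable \cite[Th.~2.2]{Pachl2009}.
Indeed, on such a group a pointwise limit of translates of $f\in\Ub$ is a
uniform limit, by equicontinuity, and so has the same supremum as $f$.
Thus $\clorb{f}$ cannot contain both constants $0$ and $1$.


\section{Nets}

Consider two conditions on a pseudometric $\Delta\in\rp(G)$ and an infinite
cardinal~$\kappa$:
\begin{itemize}
\item[(A)] $G$ has a $\Delta$-dense subset of cardinality $\kappa$;
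\item[(B)] no set of cardinality less than $\kappa$ is a $2$-net for $\Delta$.
\end{itemize}

\begin{lemma}
\label{lem:scale}
Let $G$ be locally $\aleph_n$-bounded and not precompact.
For every $\Delta_0\in\rp(G)$ there are $\Delta\geq\Delta_0$ in $\rp(G)$ and an
infinite cardinal $\kappa$ that satisfy {\rm (A)} and~{\rm (B)}.
\end{lemma}

\noindent
{\bf Proof.}
Let $U$ be as in the definition.
Add to $\Delta_0$ a member of $\rp(G)$ that has no finite $1$-net and another
whose open unit ball at $e$ lies in $U$, and call the sum $\Delta_1$.
For $k\geq1$ let $P_k$ be a $\frac1k$-net for $\Delta_1$ of least cardinality.
Then $P_1$ is infinite and $G=UP_1$.
If $H\subseteq U$ is $\Delta_1$-dense in $U$ and $|H|\leq\aleph_n$, then $HP_1$
is $\Delta_1$-dense in $G$. Hence
\[
\aleph_0\leq|P_1|\leq|P_2|\leq\cdots\leq\max(|P_1|,\aleph_n).
\]
There are at most $n+1$ cardinals between $|P_1|$ and the last term, so $|P_k|$
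has a constant value $\kappa$ from some index $m$ on.
Put $\Delta=2m\Delta_1$.
The set $\bigcup_k P_k$ gives~(A).
A $2$-net for $\Delta$ is a $\frac1m$-net for $\Delta_1$, which gives~(B).
\qed

\begin{lemma}
\label{lem:move}
Assume {\rm (B)}.
If $F,P\subseteq G$, $F$ is finite and $|P|<\kappa$, then $\Delta(Fx,P)\geq1$
for some $x\in G$.
\end{lemma}

\noindent
{\bf Proof.}
We use induction on $|F|$, for all $P$ at once. The empty set is trivial.
To pass from $F$ to $F\cup\{z\}$, choose $g$ with $\Delta(g,P)\geq2$, by~(B).
The set $P\cup Pg^{-1}P$ has fewer than $\kappa$ points, so there is $x$ with
\[
\Delta(Fx,\;P\cup Pg^{-1}P)\geq1 .
\]
If $\Delta(zx,P)\geq1$, we are done.
Otherwise $\Delta(zx,p)<1$ for some $p\in P$, and $x'=xp^{-1}g$ works:
by right invariance,
\[
\Delta(Fx',P)=\Delta(Fx,Pg^{-1}p)\geq1
\qquad\mbox{and}\qquad
\Delta(zx',g)=\Delta(zx,p)<1 ,
\]
and the second inequality gives $\Delta(zx',P)\geq1$.
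\qed


\section{Sufficient conditions}
\label{sec:sufficient}

\begin{lemma}
\label{lem:orbit}
If {\rm (A)} and {\rm (B)} hold, then $\Lip(\Delta)=\clorb{f}$ for some
$f\in\Lip(\Delta)$.
\end{lemma}

\noindent
{\bf Proof.}
Let $D$ be $\Delta$-dense, $|D|=\kappa$.
List as $q_\alpha\colon F_\alpha\to{\mathbb Q}\cap[0,1]$, $\alpha<\kappa$, all
functions from non-empty finite subsets of $D$ to ${\mathbb Q}\cap[0,1]$.
Fewer than $\kappa$ finite sets have a union of fewer than $\kappa$ points, so
Lemma~\ref{lem:move} lets us choose $x_\alpha$ recursively with
$\Delta(F_\alpha x_\alpha,\,\bigcup_{\beta<\alpha}F_\beta x_\beta)\geq1$.
Put
\[
f(y)=\sup_{\beta<\kappa}\;\max_{w\in F_\beta}\;
\bigl(q_\beta(w)-\Delta(y,wx_\beta)\bigr)^+ .
\]
This is a supremum of members of $\Lip(\Delta)$, so $f\in\Lip(\Delta)$ and
$\clorb{f}\subseteq\Lip(\Delta)$.

Take $h\in\Lip(\Delta)$, $\varepsilon>0$ and a non-empty finite $F\subseteq D$.
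Choose $\alpha$ with $F_\alpha=F$ and $h-\varepsilon\leq q_\alpha\leq h$ on $F$.
For $z\in F$, the terms with $\beta\neq\alpha$ vanish at $zx_\alpha$, and
therefore
\[
h(z)-\varepsilon\;\leq\; q_\alpha(z)\;\leq\; f(zx_\alpha)
=\max_{w\in F}\bigl(q_\alpha(w)-\Delta(z,w)\bigr)^+\;\leq\; h(z).
\]
The last inequality holds because $q_\alpha\leq h$ on $F$ and
$h\in\Lip(\Delta)$.
As $f$ and $h$ are $1$-Lipschitz, $|f(yx_\alpha)-h(y)|\leq3\varepsilon$ whenever
$\Delta(y,F)\leq\varepsilon$.
Every finite subset of $G$ lies within $\varepsilon$ of such a set $F$, so
$h\in\clorb{f}$.
\qed

\begin{theorem}[Pachl]
\label{th:main}
Let $n\geq0$ be an integer.
A locally $\aleph_n$-bounded topological group that is not precompact is
ambitable.
\end{theorem}

\noindent
{\bf Proof.}
Given $\Delta_0\in\rp(G)$, take $\Delta$ from Lemma~\ref{lem:scale} and $f$ from
Lemma~\ref{lem:orbit}.
Then $f\in\Ub$ and $\Lip(\Delta_0)\subseteq\Lip(\Delta)=\clorb{f}$.
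\qed


\section{Non-archimedean groups}
\label{sec:nonarch}

A topological group is {\em non-archimedean\/} if its open subgroups form a
neighbourhood base at $e$.
For such a group the sizes of nets need not stabilize.
Pachl~\cite{Pachl2026} recently proved that one abelian group of this kind is
ambitable, by choosing translates compatibly at successive scales.
Together with Lemma~\ref{lem:move}, that idea handles the whole class.

For an open subgroup $V$, define $\Delta_V\in\rp(G)$ by $\Delta_V(x,y)=0$ if
$Vx=Vy$ and $\Delta_V(x,y)=2$ otherwise.
If $V$ has infinite index $\kappa$, then $\Delta_V$ satisfies~(B).

\begin{theorem}
\label{th:nonarch}
A non-archimedean group that is not precompact is ambitable.
\end{theorem}

\noindent
{\bf Proof.}
Fix $\Delta\in\rp(G)$.
Choose open subgroups $G=V_0\supseteq V_1\supseteq\cdots$ such that, for
$j\geq1$, $V_j$ has infinite index $\kappa_j$ and $\Delta$-diameter at most
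$2^{-j}$.
If $\kappa_j=\kappa$ for all $j\geq m$, then $\Delta+\Delta_{V_m}$ satisfies (A)
and~(B), and Lemma~\ref{lem:orbit} supplies the required function.
Otherwise pass to a subsequence, so that $1=\kappa_0<\kappa_1<\cdots$.

We construct functions $f_j\colon G\to[0,1]$, constant on the right cosets of
$V_j$, such that $|f_{j+1}-f_j|\leq2^{1-j}$ and
\begin{itemize}
\item[$(\ast)$]
for every $h\in\Lip(\Delta)$ and finite $F\subseteq G$ there is $x\in G$ with
$|f_j(zx)-h(z)|\leq2^{1-j}$ for all $z\in F$.
\end{itemize}
Their uniform limit $f$ then lies in $\Ub$ and satisfies
$\Lip(\Delta)\subseteq\clorb{f}$.

Start with $f_0=0$.
Given $f_j$, write $V=V_{j+1}$ and $\kappa=\kappa_{j+1}$, and let $T$ contain
exactly one point of each right coset of $V$.
For each non-empty finite $F\subseteq T$ choose countably many
$h\in\Lip(\Delta)$ whose restrictions to $F$ are dense among those of all
members of $\Lip(\Delta)$.
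List the resulting pairs as $(F_\alpha,h_\alpha)$, $\alpha<\kappa$.
By $(\ast)$, the set
\[
X_\alpha=\{\,x\in G \mid |f_j(zx)-h_\alpha(z)|\leq2^{1-j}
\mbox{ for all } z\in F_\alpha\,\}
\]
is not empty.
It is a union of right cosets of $\bigcap_{z\in F_\alpha}z^{-1}V_jz$, a subgroup
of index at most $\kappa_j$.
Hence $G=X_\alpha S_\alpha$ for some set $S_\alpha$ with $|S_\alpha|<\kappa$.

Choose $x_\alpha\in X_\alpha$ recursively, as follows.
Let $P=\bigcup_{\beta<\alpha}F_\beta x_\beta$.
Lemma~\ref{lem:move}, applied to $\Delta_V$, gives $x$ with
$F_\alpha x\cap VPS_\alpha=\emptyset$.
Write $x=x_\alpha s$ with $x_\alpha\in X_\alpha$ and $s\in S_\alpha$.
Then $F_\alpha x_\alpha\cap VP=\emptyset$.

The cosets $Vzx_\alpha$, for $\alpha<\kappa$ and $z\in F_\alpha$, are thus
pairwise distinct.
Let $f_{j+1}$ equal $h_\alpha(z)$ on $Vzx_\alpha$, and $f_j$ outside these
cosets.
Since $x_\alpha\in X_\alpha$, we have $|f_{j+1}-f_j|\leq2^{1-j}$.
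To check $(\ast)$ for $f_{j+1}$, take $h$ and a non-empty finite $F$, and let
$\bar z$ be the point of $T\cap Vz$.
Choose $\alpha$ with $F_\alpha=\{\bar z\mid z\in F\}$ and
$|h_\alpha-h|\leq2^{-j-1}$ on $F_\alpha$.
For $z\in F$ we have $\Delta(z,\bar z)\leq2^{-j-1}$, so
$f_{j+1}(zx_\alpha)=h_\alpha(\bar z)$ is within $2^{-j}$ of $h(z)$.
\qed


\section{Topological centres}
\label{sec:centres}

Let $\Meas$ be the dual of $\Ub$, with the weak$^\ast$ topology, and let
$\overline{rG}$ be the closure in $\Meas$ of the point evaluations.
These are the semigroups LUC$(G)^\ast$ and $G^{\rm LUC}$.
Their product is $(\mu\star\nu)(f)=\mu(\nu\bullet f)$, where
$(\nu\bullet f)(x)=\nu(y\mapsto f(xy))$.
The {\em topological centre\/} $\Lambda(S)$ of a subsemigroup $S$ consists of
those $\mu\in S$ for which $\nu\mapsto\mu\star\nu$ is continuous on $S$.
Let $\UMeas$ be the set of those $\mu\in\Meas$ that are pointwise continuous on
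$\Lip(\Delta)$ for every $\Delta\in\rp(G)$.
The inclusion $\UMeas\subseteq\Lambda(\Meas)$ holds for every $G$
\cite[Prop.~4.2]{FerriNeufang}.
The following deduction is Pachl's \cite[Th.~5.3]{Pachl2009}.

\begin{corollary}
Let $G$ be locally $\aleph_n$-bounded or non-archimedean.
Then $\Lambda(S)=\UMeas\cap S$ for every semigroup $S$ with
$\overline{rG}\subseteq S\subseteq\Meas$.
\end{corollary}

\noindent
{\bf Proof.}
It remains to show that every $\mu\in\Lambda(S)$ lies in $\UMeas$.
If $G$ is precompact, pointwise convergence in $\Lip(\Delta)$ is uniform, so
$\UMeas=\Meas$.
Otherwise, given $\Delta\in\rp(G)$, Theorem~\ref{th:main} or~\ref{th:nonarch}
yields $f\in\Ub$ with $\Lip(\Delta)\subseteq\clorb{f}$.
The continuous map $\nu\mapsto\nu\bullet f$ sends the point evaluations to the
right translates of $f$.
It therefore maps the compact space $\overline{rG}$ onto $\clorb{f}$ and is a
quotient map.
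Its composition with $\mu$ is $\nu\mapsto(\mu\star\nu)(f)$, which is continuous.
Hence $\mu$ is continuous on $\clorb{f}$, and so on $\Lip(\Delta)$.
\qed


\end{document}
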